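\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{syno}[equation]{Synopsis}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\IHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
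\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ta}{{}^\tau}
\newcommand{\umu}{\underline{\mu}}

\begin{document}

\title{The intersection cohomology motive of the moduli stack of shtukas is ind-lisse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group $G$, Richarz and Scholbach attach to the stack of $G$-shtukas of level $N$ on a curve $X$ an intersection cohomology motive on $(X\setminus N)^I$. We prove, without any conjecture on motives, that all its sufficiently regular Harder--Narasimhan truncations are dualizable on the whole of $(X\setminus N)^I$. For Drinfeld's shtukas of rank two we determine exactly which truncations are dualizable. The main tool is a local form of Drinfeld's lemma for motives.
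\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and goals}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $k=\mathbf F_q$. Let $N\subset X$ be an effective divisor with complement $U$, and let $G$ be a split reductive $k$-group. The stack of $G$-shtukas with level $N$, legs indexed by a finite set $I$ and modifications bounded by $\umu=(\mu_i)_{i\in I}$ maps to $U^I$. V.~Lafforgue's parametrization of cusp forms \cite{VL} rests on the monodromy of its $\ell$-adic intersection cohomology as the legs move. Richarz and Scholbach \cite[Thm.~D]{RS} proved that this cohomology is the realization of a motive with rational coefficients
\[
\cH_{N,I,\umu}=p_!\,\cF_{N,I,\umu}\;\in\;\DM(U^I),
\]
where $\cF_{N,I,\umu}$ is their intersection motive and $p$ is the map to $U^I$. Their theorem does not say how $\cH_{N,I,\umu}$ varies with the legs. Since $p$ is usually neither proper nor quasi-compact, no general result answers this.

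For the $\ell$-adic realization the answer is due to Xue \cite{X2}: its cohomology sheaves are ind-lisse. Her proof applies Drinfeld's lemma on fundamental groups to these sheaves. It does not carry over to $\DM$, where no motivic $t$-structure is known. Nor can the result be lifted, because the realization is not known to be conservative. The lack of a Drinfeld lemma for $\DM$ is singled out as an obstacle in \cite[\S6.3]{RS}. Later work has provided the motivic Satake equivalence \cite{RS2}, with fusion over powers of the affine line \cite{CvdHS}, a derived Drinfeld lemma for Weil sheaves \cite{HRS}, and a motivic version of the theory over local fields \cite{Scholze}. As far as we know, the smoothness of $\cH_{N,I,\umu}$ has remained open. This paper has two goals:
\begin{enumerate}
\item[i)] We prove that $\cH_{N,I,\umu}$ is smooth in the strongest sense available, already at finite truncation.
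\item[ii)] We prove as much of Drinfeld's lemma for motives as this requires.
\end{enumerate}

\subsection{Statement of results}
We call a motive \emph{lisse} if it is dualizable, and \emph{ind-lisse} if it is a filtered colimit of lisse motives. For a dominant rational cocharacter $\theta$, the shtukas whose bundle has Harder--Narasimhan type $\le\theta$ form an open substack of finite type. Restricting $\cF_{N,I,\umu}$ to it before applying $p_!$ gives a compact motive $\cH^{\le\theta}_{N,I,\umu}$.

\medskip
\noindent\textbf{Theorem A.} (see \ref{main}) \textit{There is a constant $c$, depending only on $X$, $G$ and $\umu$, with the following property. For every level $N$ and every $\theta$ such that
\[
\langle\alpha,\theta\rangle\ \ge\ \deg N+c\qquad\text{for all simple roots }\alpha,
\]
the motive $\cH^{\le\theta}_{N,I,\umu}$ is lisse on $U^I$. In particular, $\cH_{N,I,\umu}$ is ind-lisse.}
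\medskip

There is no condition on the characteristic or on the multiplicities of $N$. The $\ell$-adic realization is monoidal and commutes with $p_!$ \cite[Thm.~A]{RS}. Hence the truncated $\ell$-adic cohomology sheaves are lisse on $U^I$ for all $\ell\nmid q$, and passing to the colimit recovers Xue's theorem for split groups. For general $G$ we know of no reference for the truncated statement even $\ell$-adically. For Drinfeld's shtukas, results of this kind come from the compactifications of \cite{Dr,LL}; we do not compactify the stack of shtukas.

A condition on $\theta$ is necessary, and the coefficient of $\deg N$ cannot be lowered.

\medskip
\noindent\textbf{Theorem B.} (see \S\ref{ranktwo}) \textit{Consider Drinfeld's shtukas $\cE\hookrightarrow\cE'\hookleftarrow\ta\cE$ of rank two, and let $\theta=(\theta_1,\theta_2)$ with integers $\theta_1\ge\theta_2$. Then $\cH^{\le\theta}_{N,I,\umu}$ is lisse on $U^2$ if and only if $\theta_1-\theta_2\ge 2g-3+\deg N$.}
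\medskip

The form of Drinfeld's lemma behind Theorem A is a base change theorem for non-proper maps.

\medskip
\noindent\textbf{Theorem C.} (see \ref{criterion}, \ref{basechange}) \textit{Let $S,T$ be quasi-projective over $k$, and let $\cM\in\DM(S\times T)$ be compact with $(\Frob_S\times\id)^*\cM\cong\cM$. Then for every map $f\colon S\to S'$ of quasi-projective schemes, the formation of $(f\times\id)_*\cM$ commutes with every quasi-projective base change $T'\to T$.}
\medskip

The obstruction to base change sits at corners $s=t=0$, where $s$ is a function on the first factor and $t$ on the second. For a compact motive we show that it is concentrated in a bounded range of slopes $\log|s|/\log|t|$. The partial Frobenius multiplies slopes by $q$, so the obstruction vanishes. This rescaling is familiar from the Fargues--Fontaine curve and the local theory \cite{Scholze}; here it is carried out on schemes.

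Theorem A is proved by induction on the semisimple rank. The deep Harder--Narasimhan strata are controlled by Levi subgroups; this geometry goes back to Varshavsky \cite{Va}, Drinfeld--Gaitsgory \cite{DG} and Xue \cite{X1}. It makes $\cH_{N,I,\umu}$ compact modulo motives that are already understood, which is enough for the proof of Theorem C to apply. We then use Lafforgue's creation and annihilation operators. That these force smoothness is Xue's idea \cite{X2}. She uses them to invert specialization maps, and we use them to construct a coevaluation map.

The full motivic analogue of Drinfeld's lemma would say that $\cH_{N,I,\umu}$ is built from exterior products. We obtain this only up to an error term.

\medskip
\noindent\textbf{Theorem D.} (see \ref{exteriorsht}) \textit{There is a canonical map $\cH^\boxtimes\to\cH_{N,I,\umu}$ whose source lies in the subcategory generated under colimits by exterior products of lisse motives on $U$, and whose cone is ind-lisse and vanishes at every closed point of $U^I$. The same holds for the truncations in Theorem A.}
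\medskip

In particular, the map is an isomorphism on all $\ell$-adic cohomology sheaves. We do not know whether the cone is zero. We also leave open whether $c$ can be chosen independently of $\umu$.

\section{Motives with a partial Frobenius}

This section does not involve shtukas. After some recollections, we bound the slopes of a compact motive in \S\ref{slopes}, prove Theorem C in \S\ref{decoupled}, and study exterior products in \S\ref{exterior}.

\begin{nota}
In this section schemes are quasi-projective over $k$. Products are taken over $k$, and $\Frob$ is the $q$-Frobenius. Unless stated otherwise, \emph{generated} means generated under shifts and colimits. We write $A^\vee=\IHom(A,1)$, and $\Gamma=\Map(1,-)$ for the spectrum of global sections. Since $1$ is compact, lisse motives are compact. Hence the ind-lisse motives form the subcategory generated by the lisse ones, and a compact ind-lisse motive is lisse.
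\end{nota}

\subsection{Recollections}

\begin{syno}\label{syn}
We use the six functors on $\DM=\DM(-,\Q)$ as summarized in \cite[Synopsis~2.1.1]{RS}. In particular, $f^*,f_*,f_!,f^!$ preserve colimits and compact objects. We also need the following facts.

\smallskip\noindent i) Pullback along a finite universal homeomorphism is an equivalence \cite[Prop.~2.1.9, Thm.~14.3.3]{CD}. We therefore ignore nilpotents.

\smallskip\noindent ii) The compact objects of $\DM(Y)$ form the thick subcategory spanned by the twists of $f_\sharp1$, for $f$ smooth. Given a closed subset $D\subset Y$, one may instead use the twists of $f_*1$, where $f\colon Z\to Y$ is projective, $Z$ is smooth and connected, and $f^{-1}(D)$ is $Z$ or a normal crossings divisor \cite[Prop.~2.2.27]{Ay}. In particular, every object of $\DM(k)$ is ind-lisse.

\smallskip\noindent iii) The K\"unneth maps $f_*A\boxtimes f'_*B\to(f\times f')_*(A\boxtimes B)$ and, for $A$ compact, $A^\vee\boxtimes B\to\IHom(\pr_1^*A,\pr_2^*B)$ are equivalences \cite[\S2]{JY}.

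\smallskip\noindent iv) A map $A\to B$ is \emph{of trace class} if it comes from a section of $A^\vee\otimes B$. An object is dualizable if and only if its identity is of trace class \cite[III.1]{LMS}.

\smallskip\noindent v) The six functor formalism, with localization, smooth descent and purity for smooth maps, extends to Artin stacks locally of finite type over $k$; see \cite[App.~A]{Kh}, \cite{CDA} and \cite[\S3.4]{HM}. The pair $(f_!,f^!)$ is that of \cite[\S2.3]{RS}.
\end{syno}

The next statement is Springer's homotopy lemma. A motive on a $\Gm$-scheme is \emph{monodromic} if its pullbacks along the action and along the projection are isomorphic.

\begin{lemm}\label{contraction}
Let $\Gm$ act on $E=F\times\A^r$ through positive weights on $\A^r$. Let $\pi\colon E\to F$ be the projection and $\sigma$ the zero section. If $\cN\in\DM(E)$ is compact and monodromic, then $\pi_*\cN\cong\sigma^*\cN$ and $\sigma^!\cN\cong\pi_!\cN$.
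\end{lemm}

\begin{proof}
The second claim is Verdier dual to the first. For the first, by localization we may assume $\sigma^*\cN=0$, and must show $\pi_*\cN=0$. Extend the action to $m\colon\A^1\times E\to E$. Then $m^*\cN\cong u_!1\boxtimes\cN$, where $u\colon\Gm\to\A^1$. By homotopy invariance its direct image on $E$ vanishes, and hence so does its direct image $(\pi m)_*m^*\cN$ on $F$. Restriction to $\{1\}\times E$ shows that $\pi_*\cN$ is a retract of the latter.
\end{proof}

\subsection{Slopes}\label{slopes}
Let $Y$ be a scheme with two functions $s,t$. Consider the immersions
\[
Y^\circ=\{st\ne0\}\xrightarrow{\ j'\ }\{s\neq0\}\xrightarrow{\ j\ }Y\xleftarrow{\ i\ }Y_0=\{t=0\},
\]
and use the same letters for their products with $\PP^1$. For $\cM\in\DM(Y^\circ)$ put $\Phi(\cM)=i^*j_*j'_!\cM$.

For integers $a,b\ge1$, let $\gamma\colon Y^\circ\to Y^\circ\times\PP^1$ be the graph of $w=s^a/t^b$. The motive $i^*j_*j'_!\gamma_*\cM$ lives on $Y_0\times\PP^1$, and its direct image on $Y_0$ is $\Phi(\cM)$ by proper base change. Let $\Phi^{a,b}_\infty(\cM)$ be its restriction to $Y_0\times\{\infty\}$, and let $\Phi^{a,b}_c(\cM)$ be the $!$-pushforward to $Y_0$ of its restriction to $Y_0\times\A^1$. These functors preserve colimits, and there is a cofiber sequence
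\begin{equation}\label{triangle}
\Phi^{a,b}_c(\cM)\longrightarrow\Phi(\cM)\longrightarrow\Phi^{a,b}_\infty(\cM).
\end{equation}

\begin{prop}\label{bounded}
If $\cM$ is compact, there is a constant $C$ such that $\Phi^{a,b}_\infty(\cM)=0$ for $a>Cb$, and $\Phi^{a,b}_c(\cM)=0$ for $b>Ca$.
\end{prop}

\begin{proof}
The motives with this property form a thick subcategory stable under twists, and both functors commute with proper direct images. By \ref{syn} ii) we may assume that $Y$ is smooth, that $\{st=0\}$ has normal crossings and that $\cM=1$. The claim is \'etale local. Multiplying $s$ or $t$ by a unit changes $\gamma$ by an automorphism of $Y\times\PP^1$ over $Y$ which preserves $\infty$. By smooth base change we may thus assume
\[
Y=\A^r,\qquad s=\prod_h z_h^{m_h},\qquad t=\prod_h z_h^{n_h},\qquad m_h+n_h>0 .
\]
Let $C\ge1$ bound all $m_h$ and $n_h$, and put $e_h=am_h-bn_h$. We treat two cases in parallel:
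\begin{enumerate}
\item[(1)] If $a>Cb$, put $J=\{l: m_l=0\}$ and $v=1/w$. Then $e_h<0$ on $J$ and $e_h>0$ off $J$.
\item[(2)] If $b>Ca$, put $J=\{l: n_l=0\}$ and $v=w$. Then $e_h>0$ on $J$ and $e_h<0$ off $J$.
\end{enumerate}
Let $\cN$ be the restriction of $j_*j'_!\gamma_*1$ to the chart $Y\times\A^1$ with coordinate $v$. It is supported on the hypersurface
\begin{equation}\label{hyper}
v\prod_{h\notin J}z_h^{|e_h|}=\prod_{l\in J}z_l^{|e_l|}.
\end{equation}
For $l\in J$, let $\Gm$ act with weight $1$ on $z_l$, with weight $|e_l|$ on $v$, and trivially on the other coordinates. This preserves the graph, so $\cN$ is monodromic. Let $\sigma$ be the inclusion of $F_l=\{z_l=v=0\}$ and $\pi$ the projection onto it.

\emph{Case} (1). By \eqref{hyper}, the support of $\cN$ meets $\{v=0\}$ inside the union of the $F_l$. So it suffices to show $\sigma^*\cN=0$ for each $l\in J$, that is, $\pi_*\cN=0$ by Lemma \ref{contraction}. Since $m_l=0$, the function $s$ is pulled back from $F_l$. Hence $\pi_*\cN$ is the $*$-extension of its restriction to $F_l\cap\{s\ne0\}$. By Lemma \ref{contraction} again, this restriction is $\sigma^*j'_!\gamma_*1$. It is zero because $n_l>0$, so that $t$ vanishes on $F_l$.

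\emph{Case} (2). Put $\cN_0=i_*i^*\cN$ and let $\pr\colon Y\times\A^1\to Y$. We must show $\pr_!\cN_0=0$. On $\{t=0\}$ the left side of \eqref{hyper} vanishes, so $\pr_!\cN_0$ is supported on the union of the hyperplanes $\{z_l=0\}$, $l\in J$. By localization it suffices to show that its $!$-restriction to each of them vanishes. By Lemma \ref{contraction} this restriction is $\pi_!\cN_0$. Since $t$ is pulled back from $F_l$, base change identifies $\pi_!\cN_0$ with the $*$-restriction of $\pi_!\cN\cong\sigma^!\cN$ to $\{t=0\}$. Finally $m_l>0$, so $F_l\subset\{s=0\}$ and $\sigma^!j_*=0$.
\end{proof}

\subsection{Decoupled motives}\label{decoupled}

\begin{defi}
A \emph{corner} of $S\times T$ consists of affine schemes $V,W$, functions $s$ on $V$ and $t$ on $W$, and maps $V_s\to S$, $W_t\to T$ from their non-vanishing loci. It gives $Y=V\times W$ together with a map $Y^\circ\to S\times T$. A motive $\cM\in\DM(S\times T)$ is \emph{decoupled} if $\Phi^{a,b}_\infty$ and $\Phi^{a,b}_c$ kill $\cM|_{Y^\circ}$ for all corners and all $a,b\ge1$.
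\end{defi}

Decoupled motives are stable under shifts and colimits, and under pullback along products of maps. They are also stable under tensoring with objects of $\DM(k)$, since these are ind-lisse.

\begin{theo}\label{criterion}
Suppose that $\cM\in\DM(S\times T)$ lies in the subcategory generated by the decoupled motives and one compact motive. If $(\Frob_S\times\id)^*\cM\cong\cM$, then $\cM$ is decoupled.
\end{theo}

\begin{proof}
Fix a corner, write $\cM$ also for $\cM|_{Y^\circ}$, and let $?\in\{\infty,c\}$. By Proposition \ref{bounded} and the first hypothesis, $\Phi_\infty^{a,b}(\cM)$ vanishes for $a/b$ large and $\Phi_c^{a,b}(\cM)$ vanishes for $a/b$ small.

The map $\varphi=\Frob_V\times\id_W$ satisfies $\varphi^*s=s^q$, $\varphi^*t=t$ and $\varphi^*\cM\cong\cM$. By \ref{syn} i), the functor $\varphi^*$ is an equivalence and commutes with all the operations involved. Thus
\[
\varphi^*\Phi^{a,b}_?(\cM)\cong\Phi_?^{qa,b}(\varphi^*\cM)\cong\Phi_?^{qa,b}(\cM).
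\]
Pushing forward along the Frobenius of $\PP^1$ gives $\Phi_?^{a,b}\cong\Phi_?^{qa,qb}$. Hence the vanishing of $\Phi_?^{a,b}(\cM)$ is unaffected when $a$ or $b$ is multiplied by $q$. It therefore holds for all $a,b$.
\end{proof}

\begin{prop}\label{basechange}
Let $\cM\in\DM(S\times T)$ be decoupled, and let $u\colon T'\to T$ be any map.

\smallskip\noindent\textup{i)} For every $f\colon S\to S'$, the map $(\id\times u)^*(f\times\id)_*\cM\to(f\times\id)_*(\id\times u)^*\cM$ is an equivalence.

\smallskip\noindent\textup{ii)} For every compact $A\in\DM(S)$, the map $(\id\times u)^*\IHom(\pr_1^*A,\cM)\to\IHom(\pr_1^*A,(\id\times u)^*\cM)$ is an equivalence.
\end{prop}

\begin{proof}
For i), factor $f$ as an open immersion, with complement the support of a Cartier divisor, followed by a projective map. By proper base change, and working locally, we may assume that $S'$ is affine and $S=S'_s$. Locally, $u$ is a composite of a smooth map and of closed immersions each defined by one equation. Smooth base change holds, and pullbacks of $\cM$ remain decoupled. So we may assume that $T$ is affine and $T'=\{t=0\}$. By localization, the fiber of the base change map is then $\Phi(\cM|_{Y^\circ})$ for $Y=S'\times T$. It vanishes by \eqref{triangle}.

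For ii) we may take $A=f_\sharp1$ with $f\colon V\to S$ smooth. Then $\IHom(\pr_1^*A,\cM)=(f\times\id)_*(f\times\id)^*\cM$, and i) applies to $(f\times\id)^*\cM$.
\end{proof}

These two statements prove Theorem C.

\subsection{Exterior products}\label{exterior}

\begin{lemm}\label{push}
Let $S,T$ be smooth, and let $\cM\in\DM(S\times T)$ be lisse and decoupled. For $B\in\DM(S)$, the motive $\cN=\pr_{2*}(\cM\otimes\pr_1^*B)$ is ind-lisse, and $\cN\otimes B'\to\pr_{2*}(\cM\otimes(B\boxtimes B'))$ is an equivalence for all $B'\in\DM(T)$.
\end{lemm}

\begin{proof}
By Verdier duality, $\DM(S)$ is generated by the twists of $f_*1$ with $f\colon V\to S$ smooth. As $\cM$ is lisse, \ref{syn} iii) gives
\[
\cM\otimes(f_*1\boxtimes B')=(f\times\id)_*\big(\cM|_{V\times T}\otimes\pr_2^*B'\big).
\]
Replacing $S$ by $V$, we may thus assume $B=1$. For the second claim we may take $B'=u_*1$ with $u$ projective, and then it is Proposition \ref{basechange} i) for $S\to\operatorname{Spec}k$.

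Now let $u\colon T'\to T$ be smooth. The second claim, the dualizability of $\cM$ and smooth base change give
\[
\cN\otimes u_*1=\pr_{2*}(\id\times u)_*(\id\times u)^*\cM=u_*u^*\cN.
\]
So $A^\vee\otimes\cN\to\IHom(A,\cN)$ is an equivalence for $A=u_\sharp1$, and hence for all compact $A$. Taking $A=\cN$ shows that $\cN$ is lisse.
\end{proof}

Let $S=S_1\times\dots\times S_n$ with $S_i$ smooth, and consider the subcategory of $\DM(S)$ generated by exterior products of lisse motives. These generators are compact, so the inclusion has a right adjoint $\cM\mapsto\cM^\boxtimes$ which preserves colimits.

\begin{prop}\label{split}
Let $\cM\in\DM(S)$ be lisse, and decoupled for each decomposition $(\prod_{j\ne i}S_j)\times S_i$. Then the cone $C$ of $\cM^\boxtimes\to\cM$ is ind-lisse and vanishes at all closed points.
\end{prop}

\begin{proof}
The first claim is clear. For each $i$, the conclusion of Lemma \ref{push} with $T=S_i$ holds for $\cM$. It holds for exterior products of lisse motives by \ref{syn} iii), and it is stable under colimits. Hence it holds for $C$.

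Let $r$ be the right adjoint to the inclusion of the ind-lisse motives into $\DM(S_i)$. The map $\Gamma(\cN\otimes rB)\to\Gamma(\cN\otimes B)$ is an equivalence for $\cN$ lisse by adjunction, and so for $\cN$ ind-lisse. Applying this to one factor at a time gives, for arbitrary $B_i\in\DM(S_i)$,
\[
\Gamma\big(C\otimes(B_1\boxtimes\dots\boxtimes B_n)\big)\cong\Gamma\big(C\otimes(rB_1\boxtimes\dots\boxtimes rB_n)\big).
\]
The right side is zero, because $\Gamma(C\otimes\cL)=\Map(\cL^\vee,C)=0$ for every exterior product $\cL$ of lisse motives. Take $B_i=x_{i*}1$ for closed points $x_i$, and tensor $B_1$ with an arbitrary object of $\DM(k)$. This shows that the direct image of $C|_{x_1\times\dots\times x_n}$ on $\operatorname{Spec}k$ is zero. Finite \'etale direct images are conservative, so $C|_{x_1\times\dots\times x_n}=0$.
\end{proof}

\section{Harder--Narasimhan strata of the stack of shtukas}

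We introduce the motives to be studied, allowing more general coefficients than intersection motives. We then express the contribution of the deep strata through Levi subgroups, as is done $\ell$-adically in \cite[\S4]{X1}.

\subsection{Reduction theory}\label{reduction}
Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. For rational cocharacters, $\lambda\le\theta$ means that $\theta-\lambda$ is a non-negative rational combination of simple coroots. For a standard Levi subgroup $M$ we define $\le_M$ likewise. For $\theta$ dominant, $\Bun_G^{\le\theta}$ consists of the bundles all of whose Borel reductions, on geometric fibers, have degree $\le\theta$. If $P$ is a standard parabolic with Levi subgroup $M$, let $\Bun_P^{\le\eta}$ be the preimage of $\Bun_M^{\le\eta}$. Call $\lambda$ \emph{$P$-regular} if $\langle\alpha,\lambda\rangle>0$ for all simple roots $\alpha$ outside $M$. We use the following facts from \cite{Schieder} and \cite[\S\S7--9, App.~B]{DG}; see also \cite[\S\S1.4, 4.1]{X1}.

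\smallskip\noindent(R1) The substack $\Bun_G^{\le\theta}$ is open and of finite type. For a geometric point $\cE$ there is a least dominant $\theta$ with $\cE\in\Bun_G^{\le\theta}$. It is the Harder--Narasimhan type $\nu(\cE)$.

\smallskip\noindent(R2) If a $P$-bundle has Levi quotient $\cE_M$ with $P$-regular $\nu(\cE_M)$, then the induced $G$-bundle has type $\nu(\cE_M)$. A $G$-bundle $\cE$ with $P$-regular $\nu(\cE)$ has a unique $P$-reduction with $\nu(\cE_M)=\nu(\cE)$.

\smallskip\noindent(R3) Fix a dominant $\theta$. Let $\Theta$ be the set of $\eta$ such that $\eta-\theta$ is dominant and lies in the rational span of the coroots. For $\eta\in\Theta$, let $P$ be the standard parabolic whose Levi subgroup $M$ is the centralizer of $\eta-\theta$, and put $\cS_\eta=\{\cE:\nu(\cE)\le_M\eta\}$. Then $\cS_\eta$ is closed in $\Bun_G^{\le\eta}$, and $\Bun_P^{\le\eta}\to\cS_\eta$ is a finite universal homeomorphism. For $\theta'\in\Theta$, the stack $\Bun_G^{\le\theta'}$ is the disjoint union of the $\cS_\eta$ with $\eta\le\theta'$, of which finitely many are non-empty.

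\smallskip
Note that $\cS_\theta=\Bun_G^{\le\theta}$, and that $M\ne G$ for $\eta\ne\theta$. The union $\Bun_G^{[\theta]}$ of the $\Bun_G^{\le\theta'}$, $\theta'\in\Theta$, is the open and closed substack on which $\nu(\cE)\equiv\theta$ modulo the span of the coroots.

\subsection{Motives of shtukas}\label{defs}
Let $\Omega$ be a finite set of dominant cocharacters such that the union $\Gr^\Omega$ of the corresponding $L^+G$-orbits in the affine Grassmannian is closed. Let $\fA$ be the group of changes of the loop variable, denoted $L^+\Gm$ in \cite[\S\S5.3, 6.1]{RS}. Put
\[
\Pos^\Omega=(L^+G\rtimes\fA)\backslash\Gr^\Omega .
\]
The group acts through a finite-dimensional quotient with split pro-unipotent kernel, and such a kernel does not affect motives \cite[\S2.2]{RS}. We therefore treat this and similar quotients as Artin stacks.

For $n\ge1$, let $\Sht$ classify legs $(x_1,\dots,x_n)\in U^n$, $G$-bundles $\cE_0,\dots,\cE_n$ with level $N$ structure such that $\cE_i$ is a modification of $\cE_{i-1}$ at $x_i$ with relative position in $\Omega$, and an isomorphism $\cE_0\cong\ta\cE_n$. Here $\tau$ denotes pullback by the Frobenius of the test scheme. This is a Deligne--Mumford stack locally of finite type, with maps $p\colon\Sht\to U^n$ and $\mathrm{inv}_i\colon\Sht\to\Pos^\Omega$. For a tuple $K=(K_1,\dots,K_n)$ in $\DM(\Pos^\Omega)$, put
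\[
\cF(K)=\bigotimes_i\mathrm{inv}_i^*K_i,\qquad\cH(K)=p_!\cF(K).
\]
Restricting to the shtukas with $\cE_0$ in $\Bun_G^{\le\theta}$, $\Bun_G^{[\theta]}$ or $\cS_\eta$ defines $\cH^{\le\theta}(K)$, $\cH^{[\theta]}(K)$ and $\cH^{\cS_\eta}(K)$. A subscript $M$ indicates that $G$ is replaced by $M$.

The intersection motive of \cite[\S6.3]{RS} is obtained from the exterior product of the $\mathrm{IC}_{\mu_i}$ in two steps. The first is $!$-pullback along the smooth map to the local model. The second is $!$-pushforward along a map over $U^n$ which forgets intermediate bundles. By purity, up to a twist and a shift,
\begin{equation}\label{compare}
\cH_{N,I,\umu}=\cH(K)\quad\text{and}\quad\cH^{\le\theta}_{N,I,\umu}=\cH^{\le\theta}(K)\qquad\text{for }K=(\mathrm{IC}_{\mu_1},\dots,\mathrm{IC}_{\mu_n}).
\end{equation}

Call $K$ \emph{constructible} if each $K_i$ is compact on $\Gr^\Omega$. In that case $\cH^{\le\theta}(K)$ is compact. Indeed, over $(U\setminus v)^n$, for $v$ a closed point, adding level at $v$ writes the truncated stack as the quotient of a scheme of finite type by a finite group \cite[Prop.~2.16]{Va}. There $\cH^{\le\theta}(K)$ is a direct summand of a compact motive, and compactness is Zariski local.

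\subsection{Deep strata}
Let $P=M\ltimes R$ be a standard parabolic. Filter $R=R^1\supset R^2\supset\cdots$ by the height of roots, counting only simple roots outside $M$. The quotients $\mathfrak r_a=R^a/R^{a+1}$ are vector groups on which $P$ acts linearly through $M$. For $\eta\in\Theta\setminus\{\theta\}$ with parabolic $P$, consider two conditions.
\begin{enumerate}
\item[(a)] At each geometric point of $\Sht$ with $\cE_0\in\cS_\eta$, the isomorphism $\cE_0\cong\ta\cE_n$ respects the $P$-reductions. Here $\cE_0$ carries the reduction of (R2), and $\cE_n$ the reduction which agrees with it generically along the modifications.
\item[(b)] For each geometric point $\cE$ of $\Bun_M^{\le\eta}$ and all $a$, one has $H^1(X,\mathfrak r_{a,\cE}(-N))=0$.
\end{enumerate}

\begin{lemm}\label{deep}
There is a constant $c_0=c_0(X,G,\Omega,n)\ge0$ such that, if $\langle\alpha,\theta\rangle\ge\deg N+c_0$ for all simple $\alpha$, then \textup{(a)} and \textup{(b)} hold for all $\eta\in\Theta\setminus\{\theta\}$.
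\end{lemm}

\begin{proof}
If $\lambda\le_M\eta$ and $\alpha$ is a simple root outside $M$, then $\langle\alpha,\lambda\rangle\ge\langle\alpha,\eta\rangle>\deg N+c_0$.

For (a), the Borel reductions of $\cE_{0,M}$ and $\cE_{n,M}$ correspond bijectively. Corresponding degrees differ by elements of a finite set depending only on $\Omega$ and $n$. By (R1),
\[
-\sigma'\le_M\nu(\cE_{n,M})-\nu(\cE_{0,M})\le_M\sigma
\]
for $M$-dominant $\sigma,\sigma'$ from another such finite set. So the difference is bounded, and $\nu(\cE_{n,M})$ is $P$-regular once $c_0$ is large. Now (a) follows from (R2).

For (b), the $M$-bundle $\cE$ has a Borel reduction whose degree $\delta$ satisfies $\langle\alpha,\delta\rangle\ge-C$ for the simple roots $\alpha$ of $M$, with $C$ depending only on $X$ and $M$ \cite{Ha}. For an $M$-dominant weight $\chi$, the bundle attached to the Weyl module of highest weight $\chi$ is then filtered by line bundles of degree at most $\langle\chi,\delta\rangle+C_\chi$. A Borel reduction of degree $\delta'$ gives a line subbundle of degree $\langle\chi,\delta'\rangle$, so $\langle\chi,\delta'-\delta\rangle\le C_\chi$. Using finitely many $\chi$, we get $\delta\le_M\nu(\cE)\le_M\delta+C'\rho_M^\vee$ with $C'$ independent of $\cE$.

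The bundle $\mathfrak r_{a,\cE}$ is filtered by line bundles of degree $\langle\beta,\delta\rangle$, with $\beta$ a root of $R$. Since $\nu(\cE)$ is $G$-dominant, $\langle\beta,\nu(\cE)\rangle>\deg N+c_0$. For $c_0$ large all these degrees therefore exceed $2g-2+\deg N$.
\end{proof}

Let $\Gr_P^\Omega$ be the preimage of $\Gr^\Omega$ in $\Gr_P$. Its intersections with the connected components of $\Gr_P$ form a finite partition of $\Gr^\Omega$ into locally closed subsets, which can be ordered so that initial unions are closed \cite{BG,MV}. It maps to $\Gr_M^{\Omega_M}$ for a finite set $\Omega_M$ depending only on $\Omega$. Given $K_i\in\DM(\Pos^\Omega)$, take its $*$-pullback and then its $!$-pushforward along
\begin{equation}\label{ct}
\Pos^\Omega\longleftarrow(L^+P\rtimes\fA)\backslash\Gr_P^\Omega\longrightarrow(L^+P\rtimes\fA)\backslash\Gr_M^{\Omega_M}.
\end{equation}
The split pro-unipotent group $L^+R$ acts trivially on $\Gr_M$. So the result is pulled back from a motive $\CT(K_i)$ on $\Pos_M^{\Omega_M}$.

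\begin{prop}\label{stratum}
If \textup{(a)} and \textup{(b)} hold for $\eta$, then $\cH^{\cS_\eta}(K)$ lies in the thick subcategory spanned by the twists of $\cH_M^{\le\eta}(\CT(K))$.
\end{prop}

\begin{proof}
Define $\Sht_P$ like $\Sht$, using $P$-bundles with level structure and requiring $\cE_0\in\Bun_P^{\le\eta}$. We write $\cF(K)$ for the tensor product of the pullbacks of the $K_i$ to any stack of chains of modifications.

\smallskip\noindent\emph{First step: from $G$ to $P$.}
By (R3) we may pull back along $\Bun_P^{\le\eta}\to\cS_\eta$, so that $\cE_0$ has a $P$-reduction. Apply the partition of $\Gr^\Omega$ above to $\cE_1,\dots,\cE_n$ in turn. This gives a finite filtration by closed substacks, on whose strata all $\cE_i$ have compatible $P$-reductions. That $\cE_0\cong\ta\cE_n$ respects them is a closed condition, and by (a) it holds at every point. So the disjoint union of the strata is the stack of $P$-shtukas with a level structure on the induced $G$-shtuka. By Lang's theorem, level structures for $G$ and for $P$ form torsors under $G(\mathcal O_N)$ and $P(\mathcal O_N)$. This stack is thus a disjoint union of copies of $\Sht_P$, indexed by $G(\mathcal O_N)/P(\mathcal O_N)$. Hence $\cH^{\cS_\eta}(K)$ is a finite extension of direct summands of $p_!(\cF(K)|_{\Sht_P})$.

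\smallskip\noindent\emph{Second step: splitting $\cE_0$.}
Let $\Delta$ be the diagonal of $\Bun_{P,N}\to\Bun_{M,N}$, restricted over $\Bun_M^{\le\eta}$. Given an isomorphism modulo $R^a$ between two $P$-bundles with level structure, its lifts modulo $R^{a+1}$ are the sections of a torsor under $\mathfrak r_{a,\cE}(-N)$. By (b), these sections form a torsor under a vector bundle on the base. Therefore $\Delta$ is a tower of affine space bundles.

Let $\mathcal Y$ be defined like $\Sht_P$, but with an isomorphism $\cE_{0,M}\cong\ta\cE_{n,M}$ of $M$-bundles with level structure only. Then $\Sht_P\to\mathcal Y$ is the base change of $\Delta$ along $(\cE_0,\ta\cE_n)$. Let $\mathcal Y_0\to\mathcal Y$ be its base change along $(\cE_0,\cE_{0,M}\times^MP)$. The motive $\cF(K)$ is defined on $\mathcal Y$. By homotopy invariance, its $!$-pushforwards to $U^n$ from $\Sht_P$, $\mathcal Y$ and $\mathcal Y_0$ agree up to twist and shift.

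\smallskip\noindent\emph{Third step: from $P$ to $M$.}
The stack $\mathcal Y_0$ classifies an $M$-shtuka with $\cE_{0,M}\in\Bun_M^{\le\eta}$, together with successive lifts of its modifications to $P$-bundles, starting from $\cE_{0,M}\times^MP$. Forgetting the lifts $\cE_n,\dots,\cE_1$ one at a time factors the map to the stack of $M$-shtukas into $n$ base changes of the right arrow of \eqref{ct}. By base change and the projection formula, the $!$-pushforward of $\cF(K)$ is $\cF(\CT(K))$.
\end{proof}

\begin{coro}\label{boundary}
For $\theta$ as in Lemma \ref{deep}, the cone of $\cH^{\le\theta}(K)\to\cH^{[\theta]}(K)$ lies in the subcategory generated by twists of motives $\cH_M^{\le\eta}(\CT(K))$, where $M\ne G$ and $\langle\alpha,\eta\rangle=\langle\alpha,\theta\rangle$ for the simple roots $\alpha$ of $M$.
\end{coro}

\begin{proof}
The target is the filtered colimit of the $\cH^{\le\theta'}(K)$, $\theta'\in\Theta$. Apply (R3), localization and Proposition \ref{stratum}.
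\end{proof}

\section{Demazure correspondences}

It will suffice to treat coefficients coming from Demazure resolutions. For these we construct creation and annihilation operators and partial Frobenius isomorphisms directly, without the Satake equivalence. As in \cite{AGKRRV}, we view the cohomology of shtukas as a trace of Frobenius on kernels. Put $\fB=\Bun_{G,N}$.

\subsection{Generators}
Let $\cB\subset L^+G$ be the Iwahori subgroup. A \emph{word} $w=(s_1,\dots,s_l,\gamma)$ consists of simple affine reflections and an element $\gamma$ of length zero. With $\cP_s$ the parahoric subgroup of $s$, put
\[
D_w=\cP_{s_1}\times^\cB\dots\times^\cB\cP_{s_l}/\cB,\qquad f_w\colon L^+G\times^\cB D_w\to\Gr,\quad(h,p_1,\dots,p_l)\mapsto hp_1\cdots p_l\gamma .
\]
The source of $f_w$ is smooth and projective, and $f_w$ is equivariant under $L^+G\rtimes\fA$. So $K_w=f_{w*}1$ is a constructible motive on $\Pos^\Omega$ whenever $f_w$ lands in $\Gr^\Omega$.

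\begin{lemm}\label{generators}
The category $\DM(\Pos^\Omega)$ is generated by the objects $A\otimes K_w$, for such words $w$ and $A\in\DM(k)$.
\end{lemm}

\begin{proof}
For a smooth surjection $f$ the functor $f^!$ is conservative, so the image of $f_!$ generates. Apply this to $\cB'\backslash\Gr^\Omega\to\Pos^\Omega$, where $\cB'=\cB\rtimes\fA$. It remains to see that $\DM(\cB'\backslash\Gr^\Omega)$ is generated by the direct images of constant motives on the $D_w$. The closure of each Iwahori orbit $O$ is the image of some $D_w$, under a map which is an isomorphism over $O$. By localization and induction, it suffices to show that constant motives generate $\DM(\cB'\backslash O)$.

The base point $e\colon\operatorname{Spec}k\to\cB'\backslash O$ is a torsor under its stabilizer, which is smooth and connected \cite[\S4.3]{RS}, hence an extension of a split torus by a split unipotent group. So $e_!1$ is a finite extension of shifted twists of $1$. The objects $e_!A=A\otimes e_!1$ generate, which proves the claim.
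\end{proof}

Let $Z_w$ be the stack of modifications $\cE_1$ of $\cE_0\in\fB$ at a point of $U$, together with a lift of the relative position along $f_w$. Equivalently, $Z_w$ classifies chains of bundles with Iwahori structure at the leg, related by $s_1,\dots,s_l$ and then by $\gamma$. Since $\gamma$ permutes the simple reflections, reading such a chain backwards identifies the transpose of $Z_w$ with $Z_{w^t}$ for another word $w^t$.

For a sequence of words $\mathbf w=(w_1,\dots,w_n)$, put $Z_{\mathbf w}=Z_{w_1}\times_\fB\dots\times_\fB Z_{w_n}$. The two maps
\[
a,b\colon Z_{\mathbf w}\to\fB\times U^n,
\]
given by $\cE_0$ and $\cE_n$, are smooth and projective of some relative dimension $d$. Adding an isomorphism $\cE_0\cong\ta\cE_n$ defines a stack $p\colon\Sht_{\mathbf w}\to U^n$, and proper base change gives
\[
\cH_{\mathbf w}:=p_!1=\cH(K_{w_1},\dots,K_{w_n}).
\]

\subsection{Creation and annihilation}
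For a scheme $S$, convolution $*$ makes $\DM(\fB\times\fB\times S)$ a monoidal category, namely the category of endomorphisms of $\fB\times S$ in the $2$-category of kernels over $S$. Pullback in $S$ is monoidal \cite[\S\S4.1, 4.2]{HM}. Let
\[
\mathrm{tr}\colon\DM(\fB\times\fB\times S)\to\DM(S)
\]
be $*$-pullback along $\cE\mapsto(\ta\cE,\cE)$ followed by $!$-pushforward to $S$. It commutes with pullback in $S$. Let $\cK_{\mathbf w}$ be the $!$-pushforward of $1$ along $Z_{\mathbf w}\to\fB\times\fB\times U^n$. By base change, $\mathrm{tr}(\cK_{\mathbf w})=\cH_{\mathbf w}$, and $\cK_{\mathbf w}$ is the convolution of the $\pr_i^*\cK_{w_i}$.

Put $S=U^n$. Let $\delta\colon S\to S^2$ be the diagonal, and define $\delta_{23},\delta_{12}\colon S^2\to S^3$ by $\delta_{23}(x,y)=(x,y,y)$ and $\delta_{12}(x,z)=(x,x,z)$.

\begin{lemm}\label{zorro}
There are a motive $\cH'\in\DM(S^3)$, equal to some $\cH_{\mathbf w'}$ up to twist, shift and a permutation of the $3n$ legs, and maps
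\[
\mathrm{cr}\colon\pr_1^*\cH_{\mathbf w}\to\delta_{23}^*\cH',\qquad\mathrm{an}\colon\delta_{12}^*\cH'\to\pr_2^*\cH_{\mathbf w}
\]
on $S^2$ such that $\delta^*\mathrm{an}\circ\delta^*\mathrm{cr}$ is the identity of $\cH_{\mathbf w}$.
\end{lemm}

\begin{proof}
In the $2$-category of kernels over $S$, the kernel $\cK=\cK_{\mathbf w}$ is the $1$-morphism $a_!b^*$. Since $a$ is smooth and $b$ is projective, $a_!$ has right adjoint $a^*(d)[2d]$ and $b^*$ has right adjoint $b_!$ in this $2$-category \cite[\S\S4.2, 4.5]{HM}. So $\cK$ has the right adjoint $\cK^R=b_!a^*(d)[2d]$. Up to twist and shift this is the kernel of $(w_n^t,\dots,w_1^t)$, with the legs in reverse order. Put
\[
\cH'=\mathrm{tr}(\pr_1^*\cK*\pr_2^*\cK^R*\pr_3^*\cK).
\]
The unit $\id\to\cK^R*\cK$ gives $\mathrm{cr}$, and the counit $\cK*\cK^R\to\id$ gives $\mathrm{an}$. The last claim is the image under $\mathrm{tr}$ of a triangle identity.
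\end{proof}

\subsection{Partial Frobenius}

\begin{lemm}\label{fusion}
For any two words, $\pr_1^*\cK_w*\pr_2^*\cK_{w'}\cong\pr_2^*\cK_{w'}*\pr_1^*\cK_w$ as kernels over $U^2$.
\end{lemm}

\begin{proof}
Let $Y,Y'$ be the two composite correspondences. They are smooth over $U^2$, of the same pure dimension $e$. They have projective maps $f,f'$ to a sufficiently large closed substack $\mathrm{Hk}$ of the Hecke stack, which classifies $(x,y)\in U^2$ and two bundles identified away from $x$ and $y$. It suffices to show $f_*1\cong f'_*1$.

Modifications at distinct points commute, so $Y$ and $Y'$ are isomorphic over the part of $\mathrm{Hk}$ where $x\ne y$. Let $W^\circ$ be the graph of this isomorphism, $W$ its closure in $Y\times_{\mathrm{Hk}}Y'$, and $\partial=W\setminus W^\circ$. Write $\omega$ for dualizing objects. Since $\dim\partial<e$, we have $\Map(1(e),\omega_\partial)=0$. Indeed, by smooth descent and stratification this reduces to the vanishing of motivic cohomology of smooth schemes in negative weights. So the purity isomorphism on $W^\circ$ extends to a map $1(e)[2e]\to\omega_W$. If $u,u'$ are the projections of $W$ to $Y,Y'$, this is a map $1\to u'^!1$. We obtain
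\[
f_*1\to f_*u_*1=f'_*u'_*1\to f'_*u'_*u'^!1\to f'_*1.
\]
The cone $C$ of the composite vanishes where $x\ne y$.

Let $\pi\colon\mathrm{Hk}\to U^2$ be the projection, and let $j$ denote the inclusion of $\{x\ne y\}$ and its base changes. The natural map $\cN\otimes\pi^*j_*1\to j_*j^*\cN$ is an equivalence for $\cN=f_*1$ and $\cN=f'_*1$, by the projection formula and smooth base change. It is therefore an equivalence for $C$, which gives $C\otimes\pi^*j_*1=0$. By purity, the restriction of $j_*1$ to the diagonal is Zariski locally $1\oplus1(-1)[-1]$. Hence $C$ also vanishes over the diagonal.
\end{proof}

\begin{prop}\label{frobenius}
Let $\Frob_i\colon U^n\to U^n$ be the Frobenius of the $i$-th factor. Then $\Frob_i^*\cH_{\mathbf w}\cong\cH_{\mathbf w}$.
\end{prop}

\begin{proof}
By Lemma \ref{fusion}, the isomorphism class of $\cH_{\mathbf w}$ does not depend on the order in which the $n$ modifications are performed. So we may assume $i=n$. As in \cite[\S3]{VL}, consider
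\[
\Sht_{(w_1,\dots,w_n)}\to\Sht_{(w_n,w_1,\dots,w_{n-1})},\qquad(\cE_0,\dots,\cE_n)\mapsto(\ta\cE_{n-1},\cE_0,\dots,\cE_{n-1}).
\]
It applies Frobenius to the leg $x_n$ and fixes the others. The composite of $n$ consecutive such maps is the Frobenius of a Deligne--Mumford stack, so each of them is a finite universal homeomorphism. Hence $\Frob_{n*}\cH_{\mathbf w}$ is the motive of the target, which is isomorphic to $\cH_{\mathbf w}$ by Lemma \ref{fusion}. We conclude by \ref{syn} i).
\end{proof}

\section{Intersection cohomology motives of shtukas}

We now prove Theorems A and D, and then Theorem B.

\subsection{Smoothness}
Call a motive on $U^n$ \emph{good} if it is ind-lisse and decoupled for every decomposition $U^J\times U^{J'}$ given by a partition $\{1,\dots,n\}=J\sqcup J'$. Good motives are stable under shifts, colimits and tensoring with $\DM(k)$. By \eqref{compare}, the following statement contains Theorem A.

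\begin{theo}\label{main}
There is a constant $c=c(X,G,\Omega,n)$ with the following property. Let $N$ and $K$ be arbitrary, and let $\langle\alpha,\theta\rangle\ge\deg N+c$ for all simple roots $\alpha$. Then $\cH(K)$ and $\cH^{\le\theta}(K)$ are good. If $K$ is constructible, then $\cH^{\le\theta}(K)$ is lisse.
\end{theo}

\begin{proof}
We argue by induction on the semisimple rank, for all $\Omega$ and $n$ at once. Let $c$ be the maximum of $c_0(X,G,\Omega,n)$ and the constants $c(X,M,\Omega_M,n)$ for the standard Levi subgroups $M\neq G$. Call $\theta$ \emph{large} if it satisfies the stated inequalities. By Corollary \ref{boundary} and the induction hypothesis,
\begin{equation}\label{goodcone}
\text{the cone of }\cH^{\le\theta}(K)\to\cH^{[\theta]}(K)\text{ is good for large }\theta .
\end{equation}
If $G$ is a torus this cone is zero, which starts the induction.

\smallskip\noindent\emph{First step: every $\cH_{\mathbf w}$ is decoupled for all partitions of the legs.}
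The motive $\cH_{\mathbf w}$ is the direct sum of the $\cH_{\mathbf w}^{[\theta]}$. Here $[\theta]$ runs through a lattice in the quotient of $X_*(T)_\Q$ by the span of the coroots, and each class has a large representative. Twisting by a torsor under the maximal central torus of $G$, defined over $k$ and trivialized on $N$, is an automorphism of $\Sht_{\mathbf w}$ over $U^n$. These twists translate $[\theta]$ by a sublattice of finite index. So the summands fall into finitely many isomorphism classes. By \eqref{goodcone}, $\cH_{\mathbf w}$ lies in the subcategory generated by the good motives and a finite sum of compact motives $\cH_{\mathbf w}^{\le\theta}$. The claim follows from Proposition \ref{frobenius} and Theorem \ref{criterion}.

\smallskip\noindent\emph{Second step: every map $\phi\colon A\to\cH:=\cH_{\mathbf w}$ with $A$ compact is of trace class.}
We use the notation of Lemma \ref{zorro}. For a motive $\cN$ on a power of $S$, write $[A,\cN]=\IHom(\pr_1^*A,\cN)$. The maps $\delta$, $\delta_{12}$ and $\delta_{23}$ preserve the first coordinate. They thus come with base change maps such as $\delta^*[A,\cN]\to[A,\delta^*\cN]$, which are natural in $\cN$ and compatible with composition.

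By the first step, $\cH'$ is decoupled on $S\times S^2$. Since $\delta_{23}=\id\times\delta$, Proposition \ref{basechange} ii) shows that
\[
\delta_{23}^*[A,\cH']\to[A,\delta_{23}^*\cH']
\]
is an equivalence. So $\mathrm{cr}\circ\pr_1^*\phi$ comes from a section of $\delta_{23}^*[A,\cH']$. Put $\Delta=\delta_{23}\delta=\delta_{12}\delta$. Pulling back along $\delta$, we get a section $\xi$ of $\Delta^*[A,\cH']$ whose image in $[A,\Delta^*\cH']$ is $\delta^*\mathrm{cr}\circ\phi$. Now consider the commutative diagram
\[
\begin{array}{ccccc}
\delta^*\delta_{12}^*[A,\cH']&\longrightarrow&\delta^*[A,\delta_{12}^*\cH']&\xrightarrow{\ \mathrm{an}\ }&\delta^*[A,\pr_2^*\cH]\\[2pt]
&&\big\downarrow&&\big\downarrow\\[2pt]
&&[A,\Delta^*\cH']&\xrightarrow{\delta^*\mathrm{an}}&[A,\cH].
\end{array}
\]
The image of $\xi$ at the lower right is $\delta^*\mathrm{an}\circ\delta^*\mathrm{cr}\circ\phi=\phi$. By \ref{syn} iii), the right vertical arrow is the canonical map $A^\vee\otimes\cH\to\IHom(A,\cH)$. So $\phi$ is of trace class.

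\smallskip\noindent\emph{Third step: every $\cH_{\mathbf w}$ is good.}
Let $\theta$ be large and $A=\cH_{\mathbf w}^{\le\theta}$. The map $\Gamma(A^\vee\otimes\cN)\to\Map(A,\cN)$ is an equivalence for $\cN$ lisse, and hence for $\cN$ ind-lisse. By \eqref{goodcone}, the square
\[
\begin{array}{ccc}
\Gamma(A^\vee\otimes A)&\longrightarrow&\Gamma(A^\vee\otimes\cH_{\mathbf w}^{[\theta]})\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Map(A,A)&\longrightarrow&\Map(A,\cH_{\mathbf w}^{[\theta]})
\end{array}
\]
is therefore cartesian. Since $\cH_{\mathbf w}^{[\theta]}$ is a direct summand of $\cH_{\mathbf w}$, the second step shows that the image of $\id_A$ lifts to the upper right corner. So $\id_A$ lifts to the upper left corner, and $A$ is lisse by \ref{syn} iv). By \eqref{goodcone} again, each $\cH_{\mathbf w}^{[\theta]}$ is ind-lisse. Together with the first step, this shows that $\cH_{\mathbf w}$ is good.

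\smallskip\noindent\emph{Fourth step: general coefficients.}
In each variable $K_i$, the functor $\cH(K)$ preserves colimits and commutes with tensoring by $\DM(k)$. By Lemma \ref{generators}, $\cH(K)$ is good for every $K$, and so is its summand $\cH^{[\theta]}(K)$. By \eqref{goodcone}, $\cH^{\le\theta}(K)$ is good for large $\theta$. If $K$ is constructible it is also compact, and hence lisse.
\end{proof}

\begin{coro}\label{exteriorsht}
Let $K$ be constructible, and let $\cH$ be $\cH(K)$, or $\cH^{\le\theta}(K)$ with $\theta$ as in Theorem \ref{main}. Then the cone of $\cH^\boxtimes\to\cH$ is ind-lisse and vanishes at all closed points of $U^n$.
\end{coro}

\begin{proof}
For $\cH^{\le\theta}(K)$ this is Proposition \ref{split}. The other case follows by passing to the colimit.
\end{proof}

\subsection{The exact range in rank two}\label{ranktwo}
Let $G=\mathrm{GL}_2$, and consider shtukas $\cE\hookrightarrow\cE'\hookleftarrow\ta\cE$ whose cokernels have length one and are supported at the legs $x$ and $y$, respectively. The intersection motive is constant up to twist and shift, and we normalize it to be $1$. Put $m=\theta_1-\theta_2$.

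\begin{proof}[Proof of Theorem B]
The non-empty strata $\cS_\eta$, $\eta\ne\theta$, have $\eta=(\theta_1+e,\theta_2-e)$ with $e\ge1$ an integer. On such a stratum $\cE$ has a line subbundle $\cL$ with quotient $\cQ$ such that $\deg\cL-\deg\cQ=m+2e\ge2$. Let $\cL'$ be the saturation of $\cL$ in $\cE'$, and $\cQ'=\cE'/\cL'$. Then $\deg\cQ'\le\deg\cQ+1<\deg\ta\cL$, so $\ta\cL$ maps into $\cL'$. This is condition (a).

Suppose $m\ge2g-3+\deg N$. Then $\IHom(\cQ,\cL)(-N)$ has degree at least $2g-1$, so (b) holds on all these strata. By Proposition \ref{stratum} and Theorem \ref{main} for the torus $T$, the cone of $\cH^{\le\theta}\to\cH^{[\theta]}$ is ind-lisse. So is $\cH^{[\theta]}$, and therefore the compact motive $\cH^{\le\theta}$ is lisse.

Now suppose $m\le2g-4+\deg N$. Choose $e_0\ge1$ such that the truncation at $(\theta_1+e_0,\theta_2-e_0)$ is lisse. Let $\chi(x,y)$ be the sum, over $1\le e\le e_0$, of the compactly supported $\ell$-adic Euler characteristics of the fibers of $\Sht_B$ at $(x,y)\in U^2(\bar k)$. The first step of Proposition \ref{stratum} uses only (a). It shows that $\chi$ is constant if $\cH^{\le\theta}$ is lisse. We show that $\chi$ is not constant.

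\smallskip\noindent\emph{The fiber over a $T$-shtuka.}
There are two types of $T$-shtukas:
\[
\text{(I)}\quad\cL'=\cL(x)=\ta\cL(y),\ \ \cQ'=\cQ=\ta\cQ;\qquad\quad\text{(II)}\quad\cL'=\cL=\ta\cL,\ \ \cQ'=\cQ(x)=\ta\cQ(y).
\]
By Lang's theorem, the number $\chi_0$ of isomorphism classes of $T$-shtukas of level $N$ of these types with $1\le e\le e_0$ is independent of $(x,y)$. Fix one, and put
\[
\cA_0=\IHom(\cQ',\cL)(-N),\qquad\cA_1=\IHom(\ta\cQ,\cL')(-N).
\]
There are natural injections $\iota\colon\cA_0\to\cA_1$ and $u\colon\ta\cA_0\to\cA_1$. Their cokernels have length one and lie at points $(x',y')$, equal to $(x,y)$ in type (I) and to $(y,\Frob\,x)$ in type (II). A lift to a $B$-shtuka is an $\cA_0$-torsor $\epsilon$ with an isomorphism $\iota_*\epsilon\cong u_*\ta\epsilon$. Here $\epsilon$ is the extension $\cE$ in type (I) and $\cE'$ in type (II), split over $N$.

Put $V_i=H^1(X_{\bar k},\cA_i)$. Then $\iota$ induces a linear surjection $V_0\to V_1$, and $u$ a $q$-linear surjection. The stack of lifts is the quotient of an affine space bundle over the group $\Lambda=\ker(\iota-u)$ by a vector group. The connected components of $\Lambda$ are affine spaces. So the given $T$-shtuka contributes to $\chi(x,y)$ the number of orbits of its finite automorphism group on $\pi_0(\Lambda)$. The neutral component is an orbit by itself. Thus $\chi(x,y)\ge\chi_0$, with equality if and only if all the groups $\Lambda$ are connected.

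\smallskip\noindent\emph{The components of $\Lambda$.}
We claim that $\Lambda$ is disconnected if and only if there is a linear form $\phi\ne0$ on $V_1$ with $\phi(u(v))=\phi(\iota(v))^q$ for all $v\in V_0$. If $v\in\ker\iota$ and $u(v)\ne0$, then dividing $V_0$ and $V_1$ by the lines through $v$ and $u(v)$ changes neither $\pi_0(\Lambda)$ nor the set of such forms. So we may assume that $u$ kills $\ker\iota$. Then $u\iota^{-1}$ is a $q$-linear bijection of $V_1$, and $\pi_0(\Lambda)$ is its group of fixed points. By Lang's theorem both conditions now say that $V_1\ne0$.

By Serre duality, such a form is a non-zero map $\phi\colon\cA_1\to\omega_X$ to the canonical bundle with $\phi\circ u=\ta(\phi\circ\iota)$. Its divisor $D$ satisfies $D+y'=\Frob(D+x')$. Counting points in the Frobenius orbit of $x'$ shows that $y'$ lies in this orbit. Hence $\chi(x,y)=\chi_0$ when $x$ and $y$ lie over distinct closed points.

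On the other hand, put $r=2g-4+\deg N-m\ge0$. Choose $y\in U(\bar k)$ and a line bundle $\cL$ of degree $\theta_1+1$ defined over $k$. Put
\[
x=\Frob^ry,\qquad\cQ=\cL\otimes\omega_X^{-1}\big(-N+y+\Frob\,y+\dots+\Frob^{r-1}y\big).
\]
This is a $T$-shtuka of type (II) with $e=1$, and it admits a level structure. For it, $\cA_1=\omega_X(-\Frob\,y-\dots-\Frob^ry)$, and the inclusion $\phi\colon\cA_1\to\omega_X$ satisfies the condition above. Hence $\chi(x,y)>\chi_0$, and $\cH^{\le\theta}$ is not lisse.
\end{proof}

\end{document}
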